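# Sharp thresholds and linear stability of gap solitons in a dipolar Bose–Einstein condensate on a deep three-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scattering lengths $a$ at which a Bloch band of a deep three-dimensional optical lattice supports weakly nonlinear gap solitons of a dipolar condensate. Linearly stable solitons exist above the band for $a>a_{\rm sh}$ and below it for $a<a_{\rm ch}$. The two thresholds are set by a sheet and a chain of occupied sites, and are sharp up to exponentially small errors. The ranges overlap, so stable solitons exist at every scattering length. They also exist in arbitrarily high gaps. All results are proved for the full Gross–Pitaevskii equation.

&nbsp;

A Bose–Einstein condensate (BEC) on an optical lattice (OL) can form localized states whose chemical potential lies in a band gap [1]. Such gap solitons have been observed in a quasi-one-dimensional OL [2]. They do not minimize the energy, and their stability is delicate: even one-dimensional solitons long thought stable have weak oscillatory instabilities [3]. Studies of their stability in three dimensions (3D), including recent ones [4], rely on numerics. The standard existence theorems [5] concern local nonlinearities or kernels of one sign, and the rigorous tight-binding reductions [6] concern contact interactions.

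The dipolar interaction has neither a fixed sign nor a short range [7]. Muruganandam and Adhikari [8] studied 3D gap solitons of a dipolar BEC by simulation and a Gaussian variational approximation. They found stable solitons in the lowest gap above a limiting scattering length, which was positive for their cigar-shaped sites and negative for their disk-shaped ones. The solitons they found in higher gaps were unstable. Inter-site dipolar forces are known to shift the collapse threshold in a one-dimensional OL [9]. In numerical studies of one- and two-dimensional models they can also bind solitons against the contact interaction [10]. To our knowledge, neither an exact limiting scattering length nor a proof of stability has been given for the 3D problem.

Here we obtain both for a deep OL. The exact limit lies strictly below the single-site value described by a Gaussian ansatz. For a suitably oriented OL we show that the lowest gap contains stable solitons at every scattering length.

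We use the dimensionless Gross–Pitaevskii (GP) equation of [8], allowing three different lattice depths:

$$
i\partial_t\phi=\Big[-\tfrac12\nabla^2-\sum_{j=1}^3V_j\cos 2r_j+4\pi aN|\phi|^2+N\,U_{dd}*|\phi|^2\Big]\phi . \tag{1}
$$

Here $\int|\phi|^2=1$, $N>0$ is the atom number, and $U_{dd}=3a_{dd}(1-3\cos^2\theta)/r^3$, with $\theta$ measured from the third axis. The Fourier transform of $U_{dd}$ is $4\pi a_{dd}(3k_3^2/k^2-1)$.

Put $V_j=\omega_j^2/4h^2$, with $\omega_j>0$ fixed and $h$ small. Set $\mathbf r=\sqrt h\,\mathbf x$ and $\phi=h^{-3/4}u$, rescale time, and drop a constant energy. Then

$$
i\partial_tu=Hu+\epsilon\,\mathcal N(u),\qquad \mathcal N(u)=u\,\mathcal K|u|^2, \tag{2}
$$

$$
H=\sum_jH_j,\qquad H_j=-\tfrac12\partial_j^2+\frac{\omega_j^2}{2h}\sin^2(\sqrt h\,x_j),
$$

$$
\epsilon=\frac{4\pi N(|a|+2a_{dd})}{\sqrt h},\qquad \mathcal K=\frac{a-a_{dd}+3a_{dd}R}{|a|+2a_{dd}} .
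$$

The operator $R$ is the Fourier multiplier $k_3^2/k^2$, so $\|\mathcal K\|\le1$ on $L^2$ and on the Sobolev space $H^2$. The lattice period is $\ell=\pi/\sqrt h$. We write $(f,g)={\rm Re}\int\bar fg$, $\|f\|=\|f\|_2$ and $\Psi(f)=\int|f|^2\mathcal K|f|^2$.

A *soliton* is a function $u\in H^2$ with $\|u\|=1$ and $Hu+\epsilon\mathcal N(u)=\mu u$. We call it *linearly stable* if every $H^1$ solution of the linearization of (2) about $e^{-i\mu t}u$ grows at most polynomially in time. This excludes all exponential instabilities, including oscillatory ones.

The bands of $H$ are labelled by triples $\mathbf m$ of nonnegative integers. By the Mathieu asymptotics [11], each fixed band has width $O(e^{-c/h})$ and is located at

$$
E_{\mathbf m}=\sum_j\omega_j(m_j+\tfrac12)-\frac h4Z(\mathbf m)-\frac{3h}8+O(h^2),\qquad Z(\mathbf m)=\sum_j(m_j^2+m_j). \tag{3}
$$

Call the band $\mathbf n$ *nonresonant* if $\boldsymbol\omega\cdot(\mathbf m+\mathbf m'-2\mathbf n)$ and $Z(\mathbf m)+Z(\mathbf m')-2Z(\mathbf n)$ vanish together only for $\mathbf m=\mathbf m'=\mathbf n$. When $\mathbf m+\mathbf m'=2\mathbf n$, the second number equals $2|\mathbf m-\mathbf n|^2$. The following bands are therefore nonresonant:

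- the lowest band of every OL;
- every band, if the $\omega_j$ are rationally independent;
- every band $(0,0,n_3)$, if $\omega_1=\omega_2$ as in [8] and $\omega_3/\omega_1$ is irrational;
- the band $(1,0,0)$, if $\omega_1<\omega_2,\omega_3$. The only additional case here is $\mathbf m+\mathbf m'=\mathbf e_j$ with $\omega_j=2\omega_1$, and the second number is then $-2$.

Fix a nonresonant band, with centre $E$ and spectral projection $P$. Put $Q=1-P$ and $A=H-E$. Below, $c$ and $C$ denote positive constants depending only on $\boldsymbol\omega$ and $\mathbf n$. Since $H\ge0$ and only finitely many bands lie below $2E+1$, (3) gives

$$
|\xi|\ge\delta,\qquad |\xi+\xi'|\ge\delta\qquad\text{for all }\xi,\xi'\in{\rm spec}(A|_{{\rm Ran}\,Q}). \tag{4}
$$

Here $\delta=c$ for the lowest band, $\delta=ch$ otherwise, and $\delta\le1$.

To define the thresholds, take the Dirichlet eigenfunction of $H_j$ on $|x|<\ell/2$ that has $n_j$ nodes, with eigenvalue $e_j$. Multiply it by a fixed smooth even cutoff in $x/\ell$, equal to 1 for $|x|\le\ell/8$ and to 0 for $|x|\ge\ell/4$. Normalize the result and call it $\chi_j$. The harmonic approximation and Agmon estimates [12] give $e_j\to\omega_j(n_j+\frac12)$ and $\|(H_j-e_j)\chi_j\|=O(e^{-c/h})$. They also show that $\chi_j$ tends to the $n_j$-th oscillator eigenfunction in $L^2\cap L^4$, with $\|\chi_j\|_\infty+\|x\chi_j\|\le C$.

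Put $\chi=\chi_1\chi_2\chi_3$, $\sigma=\chi^2$ and $s=\int\sigma^2$, so that $c\le s\le C$. For a site $\mathbf m=(\mathbf j,l)\in\mathbb Z^2\times\mathbb Z$ let

$$
b(\mathbf m)=s^{-1}\int\sigma(\mathbf x-\ell\mathbf m)\,(R\sigma)(\mathbf x)\,d\mathbf x,\qquad
b_{\rm sh}=\sum_{\mathbf j}b(\mathbf j,0),\qquad b_{\rm ch}=\sum_lb(\mathbf 0,l).
$$

The single-site, sheet and chain scattering lengths are

$$
a_{\rm site}=a_{dd}[1-3b(\mathbf 0)],\qquad a_{\rm sh}=a_{dd}[1-3b_{\rm sh}],\qquad a_{\rm ch}=a_{dd}[1-3b_{\rm ch}]. \tag{5}
$$

The signed distances from the last two are

$$
\eta_+=\frac{a-a_{\rm sh}}{|a|+2a_{dd}},\qquad \eta_-=\frac{a_{\rm ch}-a}{|a|+2a_{dd}}.
$$

Our main result is as follows. *There are $c_1,c_2,\lambda>0$ such that, for all sufficiently small $h$, all real $a$ and $a_{dd}\ge0$ not both zero, and either sign $\varsigma=\pm$:*

*(i) If $\eta_\varsigma\ge e^{-\lambda/h}$, there is a linearly stable soliton for every $\epsilon$ in the nonempty range $e^{-5\lambda/h}\le\epsilon\le c_1\delta^2\eta_\varsigma^4$. Its chemical potential lies in the gap just above the band for $\varsigma=+$, and just below it for $\varsigma=-$. It satisfies*

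$$
|\mu-E|\le\delta/2,\qquad \epsilon\|u\|_\infty^2\le c_2\delta|\eta_\varsigma|. \tag{6}
$$

*(ii) If $\eta_\varsigma\le-e^{-\lambda/h}$, no soliton with $\mu$ on that side of the band satisfies (6), whatever its atom number.*

*(iii) If $a_{dd}>0$, then for every $a$ statement (i) applies on at least one side of the band. If also $V_1<V_2,V_3$, then for every $a$ the lowest finite gap contains linearly stable solitons, for suitable $N$.*

The second condition in (6) restricts only the peak density. Thus $a_{\rm sh}$ and $a_{\rm ch}$ are the thresholds for weakly nonlinear solitons of any size and shape, up to exponentially small errors.

The thresholds are easy to evaluate. Away from the origin, the kernel of $R$ is $(1-3\cos^2\theta)/4\pi|\mathbf x|^3$. Since $\sigma$ is even and has bounded second moments, Taylor's formula gives

$$
b(\mathbf m)=\frac1{4\pi s\ell^3}\Big[\frac{1-3\cos^2\theta_{\mathbf m}}{|\mathbf m|^3}+O(h|\mathbf m|^{-5})\Big],\qquad \mathbf m\ne\mathbf 0. \tag{7}
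$$

The sum of $|\mathbf j|^{-3}$ over $\mathbb Z^2\setminus\{\mathbf 0\}$ is $4\zeta(\frac32)\beta(\frac32)$, where $\beta$ is Dirichlet's beta function. Hence, with relative error $O(h)$,

$$
a_{\rm site}-a_{\rm sh}\simeq\frac{3\zeta(\frac32)\beta(\frac32)}{\pi s\ell^3}\,a_{dd},\qquad
a_{\rm ch}-a_{\rm site}\simeq\frac{3\zeta(3)}{\pi s\ell^3}\,a_{dd}. \tag{8}
$$

For the lowest band, $s\ell^3\simeq\pi^{3/2}(V_1V_2V_3)^{1/4}$. The two shifts are then about $0.387$ and $0.206$ times $a_{dd}(V_1V_2V_3)^{-1/4}$.

For the lowest band with $V_1=V_2$, $a_{\rm site}$ tends to $a_{dd}f(\kappa)$, the value at which the Gaussian interaction energy of [8] changes sign. For $a_{\rm sh}<a<a_{\rm site}$ a single site is attractive, yet stable gap solitons exist above the band. In a cubic OL, $a_{\rm site}=0$ by symmetry, so they exist at negative scattering lengths.

For the cigar and disk lattices of [8], the leading term of the first shift is about $0.10$ and $0.05$ nm. The limits reported there for $N=500$ are $0.1343$ and $-0.2635$ nm. This comparison indicates only the size of the effect, since our result is asymptotic.

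We begin the proof with the inequality that fixes the thresholds. For all square-summable $\rho_{\mathbf m}\ge0$,

$$
b_{\rm ch}\sum\rho_{\mathbf m}^2\;\le\;\sum_{\mathbf m,\mathbf m'}b(\mathbf m-\mathbf m')\rho_{\mathbf m}\rho_{\mathbf m'}\;\le\;b_{\rm sh}\sum\rho_{\mathbf m}^2 . \tag{9}
$$

We use partial Fourier transforms, a familiar tool for dipolar lattice sums [13]. Write $\sigma=\sigma_\perp(\mathbf y)\sigma_3(z)$, and note that $b$ is even in each index. The Green function of $k^2-\nabla_\perp^2$ gives, for $\mathbf j\ne\mathbf 0$,

$$
s\,b(\mathbf j,l)=\int\frac{dk}{(2\pi)^2}\,e^{ikl\ell}k^2|\hat\sigma_3(k)|^2\iint\sigma_\perp(\mathbf y-\ell\mathbf j)\,K_0(|k||\mathbf y-\mathbf y'|)\,\sigma_\perp(\mathbf y')\,d\mathbf y\,d\mathbf y' .
$$

The Bessel function $K_0$ is positive, so $l\mapsto b(\mathbf j,l)$ is a positive definite sequence.

For $l\ne0$ write $R=1-k_\perp^2/(k_\perp^2+k_3^2)$. The identity term drops out because the supports are disjoint, and

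$$
s\,b(\mathbf j,l)=-\int\frac{d\mathbf k_\perp}{(2\pi)^2}\,e^{i\ell\mathbf k_\perp\cdot\mathbf j}\,\frac{k_\perp}2|\hat\sigma_\perp(\mathbf k_\perp)|^2\iint\sigma_3(z-\ell l)\,e^{-k_\perp|z-z'|}\sigma_3(z')\,dz\,dz' .
$$

So $\mathbf j\mapsto-b(\mathbf j,l)$ is positive definite. Both sequences are summable by (7), and a summable positive definite sequence has a nonnegative sum. Therefore

$$
\sum_lb(\mathbf j,l)\ge0\quad(\mathbf j\ne\mathbf 0),\qquad \sum_{\mathbf j}b(\mathbf j,l)\le0\quad(l\ne0). \tag{10}
$$

Since $R$ is bounded, it suffices to prove (9) for finitely supported $\rho$. Split $\rho$ into columns $\rho_{\mathbf j}$, and let $B_{\mathbf j}$ be convolution with $b(\mathbf j,\cdot)$. Positive definiteness gives

$$
2(\rho_{\mathbf j},B_{\mathbf j-\mathbf j'}\rho_{\mathbf j'})\le(\rho_{\mathbf j},B_{\mathbf j-\mathbf j'}\rho_{\mathbf j})+(\rho_{\mathbf j'},B_{\mathbf j-\mathbf j'}\rho_{\mathbf j'}),
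$$

with equality for $\mathbf j=\mathbf j'$. Summing over $\mathbf j,\mathbf j'$ bounds the middle of (9) above by

$$
\sum_{\mathbf j,l,l'}\rho_{\mathbf j,l}\,\rho_{\mathbf j,l'}\sum_{\mathbf i}b(\mathbf i,l-l').
$$

The terms with $l\ne l'$ are nonpositive by (10). The others give the upper bound in (9).

Splitting $\rho$ into layers instead, negative definiteness bounds the middle of (9) below by

$$
\sum_{l,\mathbf j,\mathbf j'}\rho_{\mathbf j,l}\,\rho_{\mathbf j',l}\sum_{l'}b(\mathbf j-\mathbf j',l').
$$

The terms with $\mathbf j\ne\mathbf j'$ are nonnegative by (10), which gives the lower bound.

Both constants are optimal. For a uniform $L\times L$ sheet, the middle of (9) divided by $\sum\rho_{\mathbf m}^2$ is

$$
\sum_{\mathbf j}b(\mathbf j,0)\prod_{i=1,2}(1-|j_i|/L)_+=b_{\rm sh}+O(L^{-2/3}), \tag{11}
$$

by (7) and $\min(1,t)\le t^{2/3}$. A uniform chain of $L$ sites gives $b_{\rm ch}+O(L^{-2/3})$ in the same way. Since $0\le R\le1$, it follows that $-2a_{dd}\le a_{\rm sh}\le a_{\rm ch}\le a_{dd}$, and so $|\eta_\pm|\le1$.

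Next we transfer (9) to the exact Bloch band. We have $P=P_1\otimes P_2\otimes P_3$, where $P_j$ projects onto band $n_j$ of $H_j$. With $f_j=(H_j-e_j)\chi_j$, the Riesz formula gives

$$
g_j:=P_j\chi_j-\chi_j=\frac1{2\pi i}\oint_{|z-e_j|=\omega_j/2}\frac{(H_j-z)^{-1}f_j}{e_j-z}\,dz .
$$

On this contour the resolvent is uniformly bounded from $L^2$ to $H^1$. Also

$$
x(H_j-z)^{-1}=(H_j-z)^{-1}\big[x-\partial_x(H_j-z)^{-1}\big].
$$

Hence $\|g_j\|_{H^1}+\|xg_j\|_{H^1}$ is exponentially small. By the Sobolev and Cauchy–Schwarz inequalities, so is the sum over cells of $\sup|g_j|$. Taking products, the same holds for $w-\chi$, where $w=P\chi$.

Choose $\lambda$ so that $W=e^{-10\lambda/h}$ bounds $\ell^3$ times this last sum, and also the widths of all bands below $2E+1$. For square-summable amplitudes $\psi_{\mathbf m}$ put

$$
p=\sum\psi_{\mathbf m}w(\cdot-\ell\mathbf m),\qquad p^0=\sum\psi_{\mathbf m}\chi(\cdot-\ell\mathbf m).
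$$

Young's inequality gives

$$
\|p-p^0\|_r\le W\|\psi\|_r,\qquad 1\le r\le\infty. \tag{12}
$$

In particular, the map $\psi\mapsto p$ is bounded below in $L^2$. The band is simple, so in the Bloch representation this map is multiplication by a scalar function. It is therefore onto ${\rm Ran}\,P$.

If $p=Pu$, then $\psi_{\mathbf m}=\int w(\cdot-\ell\mathbf m)u-\int\chi(\cdot-\ell\mathbf m)(p-p^0)$. With (12) this gives $\|\psi\|_\infty\le C\|u\|_\infty$, and hence $\|Pu\|_\infty\le C\|u\|_\infty$.

The translates of $\chi$ have disjoint supports. So (9), with $\rho=|\psi|^2$, says that $\varsigma\Psi(p^0)\le\eta_\varsigma\|p^0\|_4^4$. By (12) with $r=4$,

$$
\varsigma\Psi(p)\le(\eta_\varsigma+CW)\|p\|_4^4\qquad\text{for all }p\in{\rm Ran}\,P. \tag{13}
$$

Conversely, suppose $\eta_\varsigma\ge e^{-\lambda/h}$. Take a normalized uniform sheet for $\varsigma=+$, or chain for $\varsigma=-$, with $L=\lceil C\eta_\varsigma^{-3/2}\rceil$. Then $\|\psi\|_4^4\ge c\eta_\varsigma^3$, and (11) and (12) give

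$$
\gamma:=\sup\{\varsigma\Psi(p):p\in{\rm Ran}\,P,\ \|p\|=1\}\ge c\,\eta_\varsigma^4 . \tag{14}
$$

We can now prove (ii). Suppose $u$ is such a soliton. Put $\nu=\mu-E$, $p=Pu$, $q=Qu$ and $D=\epsilon\|u\|_\infty^2/\delta$. We have $\|\mathcal N(u)\|\le\|u\|_\infty\|u\|_4^2$. The $Q$ component of the equation and (4) then give $\|u\|_\infty\|q\|\le2D\|u\|_4^2$. Since $\|p\|_\infty\le C\|u\|_\infty$, it follows that

$$
\big\||u|^2-|p|^2\big\|\le CD\|u\|_4^2,\qquad |(q,\mathcal N(u))|\le2D\|u\|_4^4 .
$$

Pair the equation with $p$ and use (13):

$$
0\le\epsilon^{-1}\varsigma\,(p,(\nu-A)p)=\varsigma\big[\Psi(u)-(q,\mathcal N(u))\big]\le(\eta_\varsigma+CW+CD)\|u\|_4^4 .
$$

For small $c_2$ the right side is negative, a contradiction.

To prove existence in (i), we eliminate the other bands and extremize at fixed atom number. Reductions of this type are standard [14], and the use of second-order information to obtain compactness goes back to Lions [15].

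The potential in $H$ is nonnegative and its Laplacian is uniformly bounded. Expanding $\|Hf\|^2$ and integrating by parts therefore gives $\|f\|_{H^2}\le C(\|Af\|+\|f\|)$. The derivative

$$
\mathcal N'(u)v=v\,\mathcal K|u|^2+2u\,\mathcal K\,{\rm Re}(\bar uv)
$$

has norm at most $C\|u\|_{H^2}^2$ on $L^2$. Put $\tau=W/\epsilon+\epsilon/\delta^2$. We have $\gamma\le C$. By (14), $\tau/\gamma$ is as small as we please once $c_1$ and $h$ are small.

Write the energy in scale-invariant form:

$$
\mathcal E(u)=\frac{(u,Au)}{2\|u\|^2}+\frac{\epsilon\Psi(u)}{4\|u\|^4},\qquad \|u\|^2\nabla\mathcal E(u)=Au+\mathcal B(u),
$$

$$
\mathcal B(u)=\frac{\epsilon\mathcal N(u)}{\|u\|^2}-\nu(u)u,\qquad \nu(u)=\frac{(u,Au)}{\|u\|^2}+\frac{\epsilon\Psi(u)}{\|u\|^4}.
$$

Let $p\in{\rm Ran}\,P$ be a unit vector, and consider the ball of $q\in{\rm Ran}\,Q$ with $\|Aq\|\le C_1\epsilon$. On this ball $\|q\|\le C_1\epsilon/\delta$, and

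$$
\|Q\mathcal B(p+q)\|\le C\epsilon(1+C_1\|q\|),\qquad \|\mathcal B'(p+q)\|\le CC_1\epsilon.
$$

For a fixed large $C_1$, the map $q\mapsto-A^{-1}Q\mathcal B(p+q)$ is thus a contraction of the ball. Extend its fixed point $q(p)$ homogeneously, and set $F(p)=\mathcal E(p+q(p))$. By the implicit function theorem $F$ is smooth, with bounded derivatives up to third order near the unit sphere. On that sphere,

$$
F(p)=\tfrac14\epsilon\,[\Psi(p)+O(\tau)]. \tag{15}
$$

Take a maximizing sequence $p_k$ for $\varsigma F$, and let $u_k$ be $p_k+q(p_k)$ normalized. By Taylor's formula, $\nabla F(p_k)\to0$ and $\varsigma F''(p_k)\le o(1)$ as a quadratic form. Hence $\nabla\mathcal E(u_k)\to0$ in $L^2$. By (15), along a subsequence,

$$
\varsigma\Psi(u_k)\ge\gamma/2,\qquad \nu(u_k)\to\nu,\qquad \varsigma\nu=\epsilon[\gamma+O(\tau)]. \tag{16}
$$

Define

$$
\mathcal L_k=A-\nu(u_k)+\epsilon\mathcal N'(u_k),\qquad \mathcal M_k=\Pi_k\mathcal L_k\Pi_k,\qquad \Pi_k=1-u_k(u_k,\cdot).
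$$

Since $\|Au_k\|\le C\epsilon$, we have $\|\mathcal M_k-A\|\le C\epsilon$. The Hessian $\mathcal E''(u_k)$ agrees with $\mathcal L_k$ as a form on $u_k^\perp$, and $\mathcal E''(u_k)u_k=-\nabla\mathcal E(u_k)$ by homogeneity. So $\mathcal E''(u_k)-\mathcal M_k\to0$ in norm.

For any symmetric $\mathcal M$ with $\|\mathcal M-A\|\le C\epsilon$, (4) gives $\|\mathcal M_{QQ}^{-1}\|\le2/\delta$. Its Schur complement

$$
S=\mathcal M_{PP}-\mathcal M_{PQ}\mathcal M_{QQ}^{-1}\mathcal M_{QP}
$$

has norm at most $C\epsilon$. For $v\in H^2$ and $f=\mathcal Mv$, direct substitution gives

$$
(v,\mathcal Mv)=(Pv,SPv)+(Qf,\mathcal M_{QQ}^{-1}Qf),\qquad SPv=Pf-\mathcal M_{PQ}\mathcal M_{QQ}^{-1}Qf. \tag{17}
$$

Now $F''$ is the Schur complement of $\mathcal E''$. Consequently $\varsigma S_k\le o(1)$, and

$$
\varsigma(v,\mathcal M_kv)\le o(1)\|v\|^2+2\delta^{-1}\|\mathcal M_kv\|^2 . \tag{18}
$$

By (16), $\|u_k\|_\infty^2\ge\|u_k\|_4^4\ge\gamma/2$. After lattice translations, a subsequence converges weakly in $H^2$ and locally uniformly to some $u\ne0$. The potentials $\mathcal K|u_k|^2$ converge weakly in $L^2$, so $Au+\epsilon\mathcal N(u)=\nu u$. Put $\vartheta=\|u\|^2$ and $r_k=u_k-u$, so that $\|r_k\|^2\to1-\vartheta$. The equations for $u$ and $u_k$ give

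$$
\|Au\|\le C\epsilon\|u\|,\qquad \|Ar_k\|\le C\epsilon\|r_k\|+o(1). \tag{19}
$$

Suppose $\vartheta<1$. We test (18) with

$$
v_k=u-(u_k,u)u_k=(1-\vartheta)u-\vartheta r_k+o(1).
$$

This vector is orthogonal to $u_k$, and $\|v_k\|^2\to\vartheta(1-\vartheta)>0$. By (19), $\|Av_k\|\le C\epsilon\|v_k\|$ for large $k$. Therefore

$$
|(v_k,Av_k)|\le W\|v_k\|^2+\delta^{-1}\|Av_k\|^2\le C\epsilon\tau\|v_k\|^2.
$$

Since $\mathcal N'(u_k)u_k=3\mathcal N(u_k)$, we have $\mathcal L_ku_k=2(\nu-A)u_k+o(1)$. Since $\bar u_ku\to|u|^2$ strongly in $L^2$, we also have $(u,\mathcal L_ku)\to2(u,(\nu-A)u)$. Together with (16), these facts give

$$
\varsigma(v_k,\mathcal M_kv_k)=2\varsigma(v_k,(\nu-A)v_k)+o(1)\ge\epsilon\gamma\|v_k\|^2
$$

for large $k$. But (18) bounds the left side by $[C\epsilon^2/\delta+o(1)]\|v_k\|^2$. This contradicts the smallness of $\tau/\gamma$.

Thus $\vartheta=1$, and $u_k\to u$ in $H^2$ by (19). The limit is a soliton. By (16), $W<\varsigma\nu\le C\epsilon$, so $\mu=E+\nu$ lies in the stated gap. Since $\|u\|_\infty\le C$, (6) holds when $c_1$ is small. The limiting operators $\mathcal L$, $\mathcal M$ and $S$ satisfy

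$$
\|\mathcal M-A\|\le C\epsilon,\qquad 0\le-\varsigma S\le C\epsilon. \tag{20}
$$

To establish stability, we separate the Bogoliubov modes according to the sign of their energy, that is, their Krein signature [16]. The linearized equation is $\dot v=J\mathcal Lv$, with $J=-i$. We first study $\dot y=J\mathcal My$, which conserves $(y,\mathcal My)$.

Let $P_0=P$, and let $P_-$ and $P_+$ project onto the lower and higher bands. On the complexified space, $JA$ is skew-adjoint. Its spectrum consists of three sets, formed by the points $\pm i\xi$ with $\xi$ in the three corresponding parts of ${\rm spec}\,A$. By (4), these sets are at least $\delta/2$ apart.

The first two sets consist of boundedly many intervals of length at most $W$. The boundaries of their $\delta/4$-neighbourhoods therefore have length at most $C\delta$. On these contours,

$$
\|(z-JA)^{-1}\|\le4/\delta,\qquad \|A(z-JA)^{-1}\|\le C/\delta,\qquad \|(z-J\mathcal M)^{-1}\|\le8/\delta.
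$$

The contours define real Riesz projections $\tilde P_0$ and $\tilde P_-$ of $J\mathcal M$. Put $\tilde P_+=1-\tilde P_0-\tilde P_-$. The resolvent identity gives

$$
\|\tilde P_\alpha-P_\alpha\|+\|A(\tilde P_\alpha-P_\alpha)\|\le C\epsilon/\delta,\qquad \alpha=0,\pm. \tag{21}
$$

The ranges $X_\alpha$ of these projections are invariant under the flow. The projections are bounded on $H^1$, and the $L^2$ and $H^2$ norms are equivalent on $X_0$ and on $X_-$.

For $y\in X_\pm\cap H^2$, write $y=P_\pm y+(\tilde P_\pm-P_\pm)y$. The two terms lie in complementary spectral subspaces of $A$. By (20), (21) and the smallness of $\epsilon/\delta^2$,

$$
\pm(y,\mathcal My)\ge\delta\|P_\pm y\|^2-C(\epsilon^2/\delta^2+\epsilon)\|y\|^2\ge\tfrac12\delta\|y\|^2 .
$$

Also $(y,\mathcal My)\ge\frac12\|\nabla y\|^2-C\|y\|^2$. The flow is therefore bounded in $H^1$ on $X_\pm$.

For $y\in X_0$ put $f=\mathcal My$. Then $Jf\in X_0$, so $\|Qf\|\le C\epsilon\delta^{-1}\|f\|$ by (21). The second identity in (17) gives $\|SPy\|\ge\frac12\|f\|$. By (20),

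$$
-\varsigma(Py,SPy)\ge\frac{\|SPy\|^2}{C\epsilon}.
$$

The first identity in (17) now yields

$$
-\varsigma(y,\mathcal My)\ge\Big(\frac c\epsilon-\frac{C\epsilon^2}{\delta^3}\Big)\|f\|^2\ge\frac c{2\epsilon}\|\mathcal My\|^2 .
$$

Hence $\|\dot y\|=\|\mathcal My\|$ stays bounded on $X_0$, and $e^{tJ\mathcal M}$ grows at most linearly on $H^1$. No nondegeneracy of the soliton has been assumed.

To return to $\mathcal L$, write $v=\alpha_1u+\alpha_2iu+y$, with $y$ orthogonal to $u$ and $iu$. Let $g\in H^2$ be the part of $\mathcal Lu=2\epsilon\mathcal N(u)$ orthogonal to these two vectors. Gauge invariance gives $\mathcal L(iu)=0$, and so

$$
\dot\alpha_1=0,\qquad \dot y=J\mathcal My+\alpha_1Jg,\qquad \dot\alpha_2=-(\mathcal Lu,\alpha_1u+y).
$$

Integrating in this order gives $\|v(t)\|_{H^1}\le C'(1+|t|)^3\|v(0)\|_{H^1}$, where $C'$ depends on the soliton. This completes the proof of (i).

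Finally, we prove (iii). If $a\ge3a_{dd}$ then $\eta_+\ge2/5$, and if $a\le-3a_{dd}$ then $\eta_-\ge1/5$, for any band. For $|a|\le3a_{dd}$, (8) gives $\eta_++\eta_-\ge ch^{3/2}$. This proves the first assertion.

If $V_1<V_2,V_3$, the lowest finite gap lies between the nonresonant bands $(0,0,0)$ and $(1,0,0)$. It suffices to show that $a_{\rm site}$ of the upper band exceeds that of the lower band by at least $ca_{dd}$. Then, for every $a$, (i) applies either above the lower band or below the upper one.

As $h\to0$, $b(\mathbf 0)$ tends to the mean of $k_3^2/k^2$ with weight $\prod_j|\hat\sigma_j(k_j)|^2$, where $\sigma_j$ are the oscillator densities. Each factor is $e^{-k_j^2/2\omega_j}$. For the upper band, the first factor is multiplied by $(1-k_1^2/2\omega_1)^2$.

Insert $k^{-2}=\int_0^\infty e^{-tk^2}dt$, perform the Gaussian integrals, and put $y=(1+2\omega_1t)^{-1}$. The limit of $b(\mathbf 0)$ for the upper band minus that for the lower band is

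$$
\frac{\omega_3}{2\omega_1}\int_0^1\sqrt y\,(y-1)(y-\tfrac13)\,Y(y)\,dy,
$$

$$
Y(y)=\Big[y+\frac{\omega_2}{\omega_1}(1-y)\Big]^{-1/2}\Big[y+\frac{\omega_3}{\omega_1}(1-y)\Big]^{-3/2}.
$$

The function $Y$ is positive and increasing. Its prefactor is positive for $y<\frac13$, negative for $y>\frac13$, and has integral $-8/315$. The integral is therefore at most $-\frac8{315}Y(\frac13)<0$. By (5), this is the required ordering.

To conclude, we have found the limiting scattering lengths for weakly nonlinear dipolar gap solitons in a deep 3D OL. They are set by the sharp sheet and chain bounds (9). We have also proved that linearly stable solitons exist up to these limits, with exponentially small error. In a sufficiently deep OL this includes arbitrarily high gaps and, when the weakest lattice direction is perpendicular to the dipoles, the lowest gap at every scattering length.

The constants have not been evaluated, so the proof does not cover the particular depths simulated in [8]. It also leaves open the upper limit on $a$ at fixed $N$, nonlinear stability at long times, and dragging by a suddenly started OL.

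**References**

[1] Ostrovskaya E A and Kivshar Yu S 2003 *Phys. Rev. Lett.* **90** 160407

[2] Eiermann B *et al* 2004 *Phys. Rev. Lett.* **92** 230401

[3] Kizin P P, Zezyulin D A and Alfimov G L 2016 arXiv:1604.01953

[4] Zeng L, Malomed B A, Kartashov Y V and Zhu X 2026 arXiv:2609.17092

[5] Pankov A 2005 *Milan J. Math.* **73** 259; Ackermann N 2004 *Math. Z.* **248** 423

[6] Pelinovsky D, Schneider G and MacKay R S 2008 *Commun. Math. Phys.* **284** 803; Fukuizumi R and Sacchetti A 2012 arXiv:1208.5867

[7] Lahaye T, Menotti C, Santos L, Lewenstein M and Pfau T 2009 *Rep. Prog. Phys.* **72** 126401

[8] Muruganandam P and Adhikari S K 2011 *J. Phys. B* **44** 121001 (arXiv:1105.2766)

[9] Müller S *et al* 2011 *Phys. Rev. A* **84** 053601

[10] Gligorić G, Maluckov A, Hadžievski Lj and Malomed B A 2008 *Phys. Rev. A* **78** 063615; Cuevas J *et al* 2009 arXiv:0904.1833; Gligorić G *et al* 2009 arXiv:0912.1470

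[11] *NIST Digital Library of Mathematical Functions*, equations 28.8.1 and 28.8.2

[12] Helffer B and Sjöstrand J 1984 *Commun. Partial Differ. Equ.* **9** 337; Helffer B 1988 *Semi-Classical Analysis for the Schrödinger Operator and Applications* (Berlin: Springer)

[13] Fröhlich J and Spencer T 1981 *J. Stat. Phys.* **24** 617; Giuliani A 2008 arXiv:0803.3576

[14] Buffoni B and Jeanjean L 1993 *Ann. Inst. H. Poincaré C* **10** 377

[15] Lions P-L 1987 *Commun. Math. Phys.* **109** 33

[16] Kapitula T and Promislow K 2013 *Spectral and Dynamical Stability of Nonlinear Waves* (New York: Springer)
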